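# Free noncommutative integro-differential algebras and the identities of matrix calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the basis of the free noncommutative integro-differential algebra stated by Gao, Guo and Rosenkranz is linearly dependent. We give a monomial basis that is valid over every commutative ring and in every weight. More generally, we construct the free integro-differential algebra on a noncommutative *differential* algebra by a formula indexed by planar trees. Over a field, the formula holds exactly when all tensor powers of the differential algebra have only scalar constants. Finally, we determine the identities of differentiation and integration that hold for matrix functions of all sizes: they follow from the integro-differential axioms and one further identity. The same is true for differences and sums of matrix sequences.

## 1. Introduction

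Let $k\ne0$ be a commutative ring and let $\lambda\in k$. Algebras are associative and unital. A *differential algebra* of weight $\lambda$ is an algebra with a linear operator $d$ such that
$$d(1)=0,\qquad d(uv)=d(u)v+u\,d(v)+\lambda\, d(u)d(v).$$
An *integro-differential algebra* also has a linear operator $P$ with $dP=\mathrm{id}$ and
$$
\begin{aligned}
P(d(u)P(v))&=uP(v)-P(uv)-\lambda P(d(u)v),\\
P(P(u)d(v))&=P(u)v-P(uv)-\lambda P(u\,d(v)).
\end{aligned}\tag{1}
$$
We write $\mathrm{ID}(X)$ for the free integro-differential algebra on a set $X$, and $\mathrm{ID}(A)$ for the free one on a differential algebra $A$. An element killed by $d$ is a *constant*.

### Previous results

In the commutative case, Guo, Regensburger and Rosenkranz [GRR] constructed the free object on a regular differential algebra. Gao, Guo and Zheng [GGZ] treated the free object on a set by Gröbner–Shirshov bases. Raab and Regensburger [RR] extended the commutative construction, in weight zero, to evaluations that need not be multiplicative.

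In the noncommutative case, the main theorem of Gao, Guo and Rosenkranz [GGR, Theorem 5.15] states a basis of $\mathrm{ID}(X)$. Raab and Regensburger [RR, §3] remark that its method would need $\mathbb Q\subseteq k$. Liu, Qi, Qin and Zhou [LQQZ] use a different monomial order to give Gröbner–Shirshov bases and linear bases for the free object on an associative algebra over a field. In both [GGR] and [LQQZ] the derivation is adjoined freely. We use no result of either paper.

### New results

Section 2 shows that the main theorem of [GGR] fails for every $k$, every $\lambda$ and every nonempty $X$. Our first theorem replaces it.

The *letters* are the symbols $x^{(b)}=d^b(x)$ with $x\in X$ and $b\geq0$. We call $b$ the *order* of the letter. *Rota–Baxter words* (cf. [EG, GK]) are defined recursively as the expressions
$$w=u_0P(w_1)u_1\cdots P(w_m)u_m\qquad(m\ge0),$$
where the $w_i$ are Rota–Baxter words, the $u_i$ are words in the letters, and $u_1,\dots,u_{m-1}$ are nonempty. The *order sequence* of $w$ lists the orders of its top-level letters, that is, of the letters of $u_0u_1\cdots u_m$. A *bracket* is a subexpression $P(v)$ at any depth.

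Call a sequence $(b_1,\dots,b_r)$ *peaked* if for some $i$
$$b_i\ge1,\qquad b_j\le b_i-1\ \ (j<i),\qquad b_j\le b_i-2\ \ (j>i).$$
The empty sequence is not peaked.

**Theorem A.** *For all $k$, $\lambda$ and $X$, a basis of $\mathrm{ID}(X)$ is formed by the Rota–Baxter words with the following property: for each bracket $P(v)$ such that $v$ itself contains a bracket, the order sequence of $v$ is not peaked.*

*If $\lambda=0$, one may replace "peaked" by "nonempty with positive last entry".*

We deduce this from a theorem about differential algebras, in which arbitrary differential relations may be present. The tensor product of two modules with operators $d$ carries the operator
$$d(u\otimes v)=du\otimes v+u\otimes dv+\lambda\,du\otimes dv.$$
This tensor product is associative and symmetric.

Let $A$ be a differential algebra with a module decomposition $A=k1\oplus A_+$, where $k1\cong k$. The module $A_+$ need not be closed under products or under $d$. Put
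$$M_0=A,\qquad M_m=A\otimes(A/k)^{\otimes(m-1)}\otimes A\quad(m\ge1).$$
The operator $d$ induces maps
$$\delta_1:M_1/k(1\otimes1)\to M_1,\qquad \delta_m:M_m\to M_m\quad(m\ge2).$$
Suppose that $M_m=\operatorname{im}\delta_m\oplus H_m$ for $m\geq 1$, and put $H_0=A$. Over a field, $A_+$ and the $H_m$ exist for every $A\neq0$.

Define a graded module $J=\bigoplus_{n\ge1}J_n$ recursively. The module $J_{n+1}$ is a copy, with elements written $[q]$, of
$$Q_n=\bigoplus_{m\ge0}H_m\otimes(J^{\otimes m})_n.$$
Put
$$W=\bigoplus_{m\ge0}M_m\otimes J^{\otimes m}.$$
Thus $W$ is a direct sum of tensor products indexed by planar rooted trees. A root with $m$ children contributes the factor $M_m$, and any other vertex with $m$ children contributes $H_m$.

Identify $A/k$ with $A_+$ as a $k$-module, and write pure tensors of $W$ as $a_0[q_1]a_1\cdots[q_m]a_m$. Reading $[\ ]$ as $P$ gives a linear map $\mathrm{ev}:W\to\mathrm{ID}(A)$.

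**Theorem B.** *If all $\delta_m$ are injective, then $\mathrm{ev}$ is bijective. If $k$ is a field, the following are equivalent:*

1. *$\mathrm{ev}$ is bijective;*
2. *$\mathrm{ev}$ is injective;*
3. *all $\delta_m$ are injective;*
4. *for every $m\ge1$, the constants of $A^{\otimes m}$ are the multiples of $1^{\otimes m}$.*

*These conditions hold if no element of $A\setminus k$ is killed by a nonzero polynomial in $k[d]$.*

The settings of [GGR] and [LQQZ] are both special cases (Section 4). Over a field, condition 4 marks the exact range of the tree formula. We do not claim a normal form outside that range.

One motivation in [GGR] is calculation with matrix functions. Our last theorem identifies the algebra that governs such calculations. Take $k=\mathbb R$ and $\lambda\in\{0,1\}$, and consider the following integro-differential algebras of weight $\lambda$:

- $\mathcal F_0=C^\infty[0,\infty)$, with $df=f'$ and $Pf(s)=\int_0^sf$;
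- $\mathcal F_1=\mathbb R^{\mathbb N}$, with $df(s)=f(s+1)-f(s)$ and $Pf(s)=\sum_{0\le\tau<s}f(\tau)$.

The operators act entrywise on matrices. An *expression* is a linear combination of terms built from $1$ and variables by products, $d$ and $P$. Its *degree* is the largest number of occurrences of variables in a term.

**Theorem C.** *An expression of degree less than $2n$ vanishes identically on $\mathrm{Mat}_n(\mathcal F_\lambda)$ if and only if its vanishing follows from the integro-differential axioms and the identity*
$$P(1)\,u=u\,P(1).\tag{2}$$
*Hence these axioms generate all identities that hold for matrices of every size. The degree bound is sharp for every $n$, and (2) does not follow from the other axioms.*

The proof also gives a basis of the corresponding free algebra and a procedure for reducing expressions to that basis.

Several ideas below are borrowed. Splitting integrands into derivatives and a complement comes from the commutative theory [GRR]. Section 3 adapts the argument of Bergman's diamond lemma [Be]. The peak condition was suggested by the descent basis of Garsia and Stanton [GS]. The last step of Section 5 is the classical staircase argument for matrix identities.

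## 2. The axioms and a counterexample

The following lemma is contained in [GRR, Theorem 2.5].

**Lemma 1.** *Let $R$ be a differential algebra, and let $P$ be a linear operator with $dP=\mathrm{id}$. Then (1) holds if and only if $P(R)$ is a two-sided ideal. Thus integro-differential structures on $(R,d)$ correspond to ideals $I$ for which $d:I\to R$ is bijective.*

*In this case $E=\mathrm{id}-Pd$ is an algebra homomorphism onto $\ker d$ with kernel $P(R)$. Moreover, for all $u,v$ and every constant $c$,*
$$P(cu)=cP(u),\qquad P(uc)=P(u)c,\tag{3}$$
$$P(u)P(v)=P(uP(v))+P(P(u)v)+\lambda P(uv).\tag{4}$$

*Proof.* An element $z$ lies in $P(R)$ if and only if $Pdz=z$. The identities (1) say exactly this for $z=uP(v)$ and $z=P(u)v$. The map $E$ is the projection onto the subalgebra $\ker d$ along the ideal $P(R)$, so it is multiplicative. In each of (3) and (4), both sides lie in $P(R)$ and have the same derivative. ∎

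Let $x,y,z\in X$, not necessarily distinct, and write $x'=dx$. By Lemma 1, $xP(y)z$ is fixed by $Pd$. Expanding its derivative gives
$$
\begin{aligned}
xP(y)z={}&P(x'P(y)z)+P(xP(y)z')+\lambda P(x'P(y)z')\\
&+P\big((x+\lambda x')\,y\,(z+\lambda z')\big).
\end{aligned}\tag{5}
$$

The set $\mathcal R(\Delta X)_f$, asserted to be a basis in [GGR, Theorem 5.15], consists of the Rota–Baxter words that satisfy two conditions. These conditions restrict subwords of the forms $P(u_1u_2P(u_3))$ and $P(P(u_1)u_2u_3)$. They therefore concern only brackets whose content begins or ends with a bracket.

No word in (5) has such a bracket. So (5) is a nontrivial linear relation among elements of $\mathcal R(\Delta X)_f$, and that set is not a basis. Theorem A excludes the word $P(xP(y)z')$, since the sequence $(0,1)$ is peaked.

## 3. Proof of Theorem B

We build a differential algebra with an ideal that $d$ maps bijectively onto the whole algebra. Lemma 1 then supplies $P$.

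### 3.1. An auxiliary differential algebra

Let
$$F=\bigoplus_{m\ge0}A^{\otimes(m+1)}\otimes J^{\otimes m}$$
be the free product of $A$ and the tensor algebra on $J$. It is spanned by the *monomials* $a_0j_1a_1\cdots j_ma_m$, where $a_i\in\{1\}\cup A_+$ and the $j_i\in J$ are homogeneous.

Such a monomial has *length* $m$, *degree* $\sum\deg j_i$, and *size* (degree, length). Sizes add under multiplication, and we order them lexicographically. Subscripts $n$ and $\le n$ on $F$ and its graded submodules refer to degree. Let $F_+$ be the ideal spanned by the monomials of positive length.

A monomial is *reducible* if $a_i=1$ for some $0<i<m$, so that two factors from $J$ are adjacent. The other monomials span $W\subseteq F$.

Put $M_1^\circ=(A_+\otimes A)\oplus(k\otimes A_+)$, and put $M_m^\circ=M_m$ for $m\ge2$. We identify $M_m^\circ$ with the domain of $\delta_m$. Then
$$W=A\oplus J\oplus V,\qquad V=\bigoplus_{m\ge1}M_m^\circ\otimes J^{\otimes m}.$$
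Put $S_n=J_{\le n+1}\oplus V_{\le n}$.

Extend $d$ from $A$ to a derivation of weight $\lambda$ on $F$ by $d[q]=q$. This is possible because such derivations correspond to algebra homomorphisms
$$F\to F[\epsilon]/(\epsilon^2-\lambda\epsilon),\qquad u\mapsto u+\epsilon\,du,$$
where $\epsilon$ is central. The operator $d$ preserves $F_{\le n}$ and lowers degree by one on $J$. Hence $dS_n\subseteq F_{\le n}$. For $a\in A^{\otimes(m+1)}$ and $\mathbf j\in(J^{\otimes m})_n$ we have
$$d(a\otimes\mathbf j)\equiv da\otimes\mathbf j\pmod{F_{\le n-1}}.\tag{6}$$

### 3.2. The product of two brackets

We shall define bilinear maps $\mu:J_a\times J_b\to S_{a+b-1}$ by induction on $a+b$. Write
$$\rho(j,j')=jj'-\mu(j,j').$$
A *relation* is an element $f\rho(j,j')g$ with $f,g$ monomials. Its degree and size are defined to be those of $fjj'g$. Every term of $f\mu(j,j')g$ has smaller size. Let $U_n$ be the span of the relations of degree at most $n$.

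**Proposition 2.** *Suppose that $\delta_m$ is injective for $1\le m<n$. Then $\mu$ can be defined for $a+b\le n$ so that the following hold.*

- $(\mathrm a_n)$ *We have $d\rho(j,j')\in U_{a+b-1}$ for $j\in J_a$, $j'\in J_b$, $a+b\leq n$. Also $dU_n\subseteq U_n$.*
- $(\mathrm b_n)$ *We have $F_{\le n}=W_{\le n}\oplus U_n$. The projection $\pi$ onto $W_{\le n}$ preserves $F_+$, and it sends each reducible monomial to a combination of monomials of smaller size.*

*If $n=0$, or if $\delta_n$ is also injective, then in addition:*

- $(\mathrm c_n)$ *The map $\pi d:S_n\to W_{\le n}$ is bijective.*

*Proof.* For $n=0$ we have $U_0=0$, $F_0=W_0=A$ and $S_0=[A]$, so the assertions are clear. Let $n\ge1$, and assume all three assertions for smaller indices.

*Definition of $\mu$ and proof of $(\mathrm a_n)$.* If $\deg j+\deg j'=n$, then $d(jj')\in F_{\le n-1}$. By $(\mathrm c_{n-1})$ there is a unique $\mu(j,j')\in S_{n-1}$ with
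$$\pi d\,\mu(j,j')=\pi d(jj').$$
This element is bilinear in $j,j'$, and $d\rho(j,j')\in U_{n-1}$. The Leibniz rule now gives $dU_n\subseteq U_n$.

*Overlaps.* Let $j,j',j''$ be homogeneous of total degree $e\le n$, and put
$$z=\rho(j,j')j''-j\rho(j',j'')=j\mu(j',j'')-\mu(j,j')j''.$$
We claim that
$$z\in\operatorname{span}\{\rho(j_1,j_2):\deg j_1+\deg j_2=e\}+U_{e-1}.\tag{7}$$

By the second formula for $z$, it lies in $F_+$, and its component of degree $e$ is a sum of products $j_1j_2$. Subtracting the corresponding $\rho(j_1,j_2)$ leaves an element of $J_e+(F_+\cap F_{\le e-1})$. By $(\mathrm b_{e-1})$, subtracting an element of $U_{e-1}$ then leaves some $y\in S_{e-1}$.

The first formula for $z$, together with $(\mathrm a_n)$ and the fact that $d$ lowers degree on $J$, gives $dz\in U_{e-1}$. The subtracted elements also have derivatives in $U_{e-1}$. Thus $\pi dy=0$, and $(\mathrm c_{e-1})$ gives $y=0$. This proves (7).

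*Proof of $(\mathrm b_n)$.* Define $\pi$ on $F_{\le n}$ by induction on size. It is the identity on $W_{\leq n}$. If $jj'$ is the leftmost adjacent pair in a reducible monomial, set
$$\pi(fjj'g)=\pi(f\mu(j,j')g).$$
The module $F$ is a direct sum of tensor products, indexed by the degrees of the $j_i$ and by the set of $i$ with $a_i=1$. The rule is multilinear on each summand, so it defines a linear map. By construction, $u-\pi u\in U_n$, the map $\pi$ preserves $F_+$, and it lowers the size of reducible monomials.

It remains to show that $\pi$ kills every relation $f\rho(j,j')g$ of degree at most $n$. We use induction on its size. If $jj'$ is the leftmost adjacent pair of $fjj'g$, this is the definition of $\pi$. Otherwise there are two cases.

Suppose the leftmost pair is disjoint from $jj'$, say $f=f_1ii'f_2$ with $i,i'\in J$. Then
$$
\begin{aligned}
&f_1\rho(i,i')f_2jj'g-f\rho(j,j')g\\
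&\qquad=f_1\rho(i,i')f_2\mu(j,j')g-f_1\mu(i,i')f_2\rho(j,j')g.
\end{aligned}
$$
The right side is a combination of relations of smaller size.

Suppose instead that the leftmost pair overlaps $jj'$, say $f=f_1i$ with $i\in J$. Then
$$f_1\rho(i,j)j'g-f\rho(j,j')g$$
is a combination of relations of smaller size, by (7).

In both cases $\pi$ kills the displayed difference by induction, and kills its first term by definition. So it kills $f\rho(j,j')g$.

*Proof of $(\mathrm c_n)$.* We have
$$
\begin{aligned}
S_n/S_{n-1}&\cong J_{n+1}\oplus V_n\cong\bigoplus_{m=1}^n(H_m\oplus M_m^\circ)\otimes(J^{\otimes m})_n,\\
W_{\le n}/W_{\le n-1}&\cong\bigoplus_{m=1}^nM_m\otimes(J^{\otimes m})_n.
\end{aligned}
$$
For $a\in M_m^\circ$, the element $da\otimes\mathbf j$ in (6) equals $\delta_m a\otimes\mathbf j$ plus reducible monomials of size $(n,m)$. By $(\mathrm b_n)$, the map induced by $\pi d$ on these quotients is therefore triangular in $m$. Its diagonal blocks are
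$$(h,a)\otimes\mathbf j\longmapsto(h+\delta_ma)\otimes\mathbf j.\tag{8}$$
Such a block is bijective when $\delta_m$ is injective. Together with $(\mathrm c_{n-1})$, this proves $(\mathrm c_n)$. ∎

### 3.3. The universal property

Let $\varphi:A\to R$ be a differential homomorphism into an integro-differential algebra. By recursion on degree, extend it to an algebra homomorphism $\varphi:F\to R$ with $\varphi[q]=P(\varphi q)$. The extension commutes with $d$, because it does so on generators. It maps $F_+$ into the ideal $P(R)$.

Whenever $U_n$ is defined by Proposition 2, we have
$$\varphi(U_n)=0.\tag{9}$$
Indeed, $\varphi\rho(j,j')$ lies in $P(R)$. Its derivative is zero by $(\mathrm a_n)$ and induction on $n$. So it is zero.

Now assume that all $\delta_m$ are injective. Then $U=\bigcup_nU_n$ is a differential ideal, and
$$F=W\oplus U,\qquad F_+=J\oplus V\oplus U.$$
By the assertions $(\mathrm c_n)$, the operator $d$ maps the ideal $F_+/U$ bijectively onto $F/U$. Lemma 1 makes $F/U$ an integro-differential algebra, with $P(q)=[q]$ for $q\in Q_n$. In particular, $A$ generates $F/U$ as an integro-differential algebra.

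By (9), $\varphi$ descends to $F/U$. It commutes with $P$, because $\varphi(Pu)$ lies in $P(R)$ and has derivative $\varphi(u)$. It is the only integro-differential extension of the given map, because $A$ generates $F/U$. Hence $F/U\cong\mathrm{ID}(A)$, and $\mathrm{ev}$ is bijective.

This proves the first assertion of Theorem B and the implication $3\Rightarrow1$. The implication $1\Rightarrow2$ is trivial.

### 3.4. The criterion over a field

Let $k$ be a field.

**$2\Rightarrow3$.** Suppose that $n$ is the least index for which $\delta_n$ is not injective. Then $(\mathrm a_n)$, $(\mathrm b_n)$ and $(\mathrm c_{n-1})$ hold, and so does the triangular description of $\pi d:S_n\to W_{\le n}$.

The blocks (8) with $m<n$ are bijective. The block with $m=n$ has a nonzero kernel, since $(J^{\otimes n})_n\cong A^{\otimes n}\neq0$. Hence some nonzero $y\in S_n\subseteq W$ satisfies $dy\in U_n$. By (9), $\mathrm{ev}(y)$ is a constant. It also lies in the image of $P$, so it is zero. Thus $\mathrm{ev}$ is not injective.

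**$3\Rightarrow4$.** For $m\geq1$, filter each interior factor of $A^{\otimes(m+1)}$ by $k\subseteq A$. This gives a finite filtration by $k[d]$-submodules. Its bottom term is $A\otimes k\otimes\dots\otimes k\otimes A\cong M_1$. Its other quotients are direct sums of modules $M_l$ with $l\ge2$, and these have no nonzero constants.

So every constant lies in the bottom term, where it is scalar because $\delta_1$ is injective. The statement for $A$ itself follows from $A\cong A\otimes1\subseteq A\otimes A$.

**$4\Rightarrow3$.** For a $k[d]$-module $M$, let $M^{\rm fin}$ be the sum of its finite-dimensional submodules. We first show that every constant of $M\otimes N$ lies in $M^{\rm fin}\otimes N$.

Write the constant as $\sum_{i=1}^r a_i\otimes b_i$, with the $a_i$ linearly independent and the $b_i$ linearly independent.

- If $\lambda=0$, then $\sum da_i\otimes b_i=-\sum a_i\otimes db_i$. So the span of the $a_i$ is $d$-stable.
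- If $\lambda\neq0$, put $\sigma=1+\lambda d$. Then $\sum\sigma a_i\otimes\sigma b_i=\sum a_i\otimes b_i$. The span of the $a_i$ is thus contained in the span of the $\sigma a_i$, and the two are equal by dimension. Again the span is $d$-stable.

By symmetry and associativity, it follows that
$$\ker\big(d\text{ on }N_1\otimes\dots\otimes N_l\big)\subseteq N_1^{\rm fin}\otimes\dots\otimes N_l^{\rm fin}.\tag{10}$$

Assume condition 4. No $a\in A$ satisfies $da=1$, since $a\otimes1-1\otimes a$ would be a nonscalar constant. As $\ker d=k$, the generalized kernel of $d$ on $A$ is $k$. Primary decomposition gives $A^{\rm fin}=k\oplus A'$ as $k[d]$-modules. Hence
$$(A/k)^{\rm fin}=A^{\rm fin}/k\cong A'.$$
By (10), the constants of $M_m$ lie in a submodule isomorphic to
$$A^{\rm fin}\otimes (A')^{\otimes(m-1)}\otimes A^{\rm fin}\subseteq A^{\otimes(m+1)}.$$
For $m\ge2$ this submodule contains no nonzero scalar, so $\delta_m$ is injective. The injectivity of $\delta_1$ is condition 4 for $A\otimes A$.

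Finally, the hypothesis in the last sentence of Theorem B says that $A^{\rm fin}=k$. By (10), it implies condition 4. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A, and further examples

The free differential algebra on $X$ is the free algebra $A$ on the letters $x^{(b)}$ [GK]. So $\mathrm{ID}(X)=\mathrm{ID}(A)$. Let $A_+$ be the span of the nonempty words.

Fix $x_1,\dots,x_r\in X$ with $r\geq1$, and encode $x_1^{(b_1)}\cdots x_r^{(b_r)}$ by the monomial $\xi^b\in k[\xi_1,\dots,\xi_r]$. Then $d$ becomes multiplication by
$$\ell_r=\sum_{\emptyset\ne I\subseteq\{1,\dots,r\}}\lambda^{|I|-1}\prod_{i\in I}\xi_i.$$

**Lemma 3.** *Multiplication by $\ell_r$ is injective on $k[\xi_1,\dots,\xi_r]$. The monomials $\xi^b$ with $b$ not peaked form a basis of a complement of its image.*

*Proof.* Compare exponent vectors by the following rules, applied in turn:

1. The vector with the larger maximal entry is larger.
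2. The vector with the *smaller* sum of entries is larger.
3. The vector with the larger entry at the last position where they differ is larger.

This is a well-order, since only finitely many vectors have a given maximal entry.

The exponents occurring in $\ell_r\xi^a$ have the form $a+\sum_{i\in I}e_i$, where the $e_i$ are the unit vectors. By rule 1, the largest of these vectors has $I$ containing a position where $a$ is maximal. By rule 2, $I$ is a singleton $\{i\}$. By rule 3, $i$ is the last position where $a$ is maximal. The coefficient of this monomial is $1$.

The resulting map $a\mapsto a+e_i$ is a bijection from $\mathbb N^r$ onto the peaked vectors. Its inverse lowers the unique maximal entry by one. Therefore the polynomials $\ell_r\xi^a$, together with the non-peaked monomials, are related to the monomial basis by a unitriangular matrix. They form a basis. ∎

*Proof of Theorem A.* For $m\geq1$, the module $M_m$ has a basis of tensors $u_0\otimes\dots\otimes u_m$ of words, with $u_1,\dots,u_{m-1}$ nonempty. Group these tensors according to the words obtained by erasing the orders of all letters.

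Apart from $k(1\otimes1)\subseteq M_1$, each group spans a copy of some $k[\xi_1,\dots,\xi_r]$ with $r\ge1$, on which $d$ acts as $\ell_r$. By Lemma 3, all $\delta_m$ are injective. We may take $H_m$ to be spanned by the tensors whose order sequence is not peaked. Since $H_0=A$, the recursive definition of $W$ gives exactly the words of Theorem A. Theorem B shows that they form a basis.

If $\lambda=0$, then $\ell_r=\xi_1+\dots+\xi_r$ is monic of degree one in $\xi_r$. So $k[\xi_1,\dots,\xi_{r-1}]$ is also a complement of its image, which gives the second basis. ∎

**Remark.** The last-letter rule is the natural repair of the condition in [GGR], but it does not extend to nonzero weight. Over a field with $\lambda\ne0$, the space $k[\xi_1,\dots,\xi_{r-1}]$ still meets $(\ell_r)$ trivially. However, $\xi_2\notin k[\xi_1]+(\ell_2)$, because $1+\lambda\xi_1$ is not a unit. By Theorem B, the last-letter rule then gives a proper subset of a basis.

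The next corollary covers the setting of [LQQZ].

**Corollary 4.** *Let $k$ be a field, and let $A$ be the free differential algebra on a nonzero algebra $B$. Then $\mathrm{ev}:W\to\mathrm{ID}(A)$ is bijective.*

*Proof.* We show that $A^{\rm fin}=k$.

Suppose $\lambda\ne0$. A derivation of weight $\lambda$ is the same as an algebra endomorphism $\sigma=1+\lambda d$. So $A$ is the free product $B_0*B_1*\cdots$ of copies of $B$, and $\sigma$ shifts the copies. For $u\notin k$, let $i$ be the largest index occurring in the reduced expansion of $u$. The largest index in $\sigma^nu$ is $i+n$, so these elements are linearly independent.

Suppose $\lambda=0$, and choose a basis $\{1\}\sqcup\mathcal B$ of $B$. The algebra $A$ has generators $b^{(n)}$, for $b\in\mathcal B$ and $n\ge0$. Extend this notation linearly, with $1^{(0)}=1$ and $1^{(n)}=0$ for $n>0$. The defining relations are
$$R_n(b,c)=\sum_i\binom ni b^{(i)}c^{(n-i)}-(bc)^{(n)}.$$
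Compare words first by length and then lexicographically by their orders. The leading word of $R_n(b,c)$ is $b^{(n)}c^{(0)}$. The only overlaps are $b^{(n)}c^{(0)}e^{(0)}$, and they are resolved by the identity
$$\sum_i\binom ni\Big(R_i(b,c)e^{(n-i)}-b^{(i)}R_{n-i}(c,e)\Big)=R_n(b,ce)-R_n(bc,e).$$
The diamond lemma [Be] gives $A=B\otimes T$ as a vector space, where $T$ is the free algebra on the $b^{(n)}$ with $n\ge1$.

For a nonempty word $w\in T$, we have $d(bw)=b\,dw+(db)w$. The second term is zero or has greater length in $T$. By Lemma 3, $d$ is therefore injective on $B\otimes T_+$, where $T_+$ is spanned by the nonempty words. Its kernel on $B$ is $k$.

Finally, $A$ is graded by total order, with degree-zero part $B$, and $d$ has degree one. If $u\in A^{\rm fin}$, a power of $d$ kills the top homogeneous component of $u$. That component must be scalar, so $u\in k$. ∎

Theorem B also applies when the derivation is far from free. For example, let $k$ be a field of characteristic zero and let $\lambda=0$. Take any graded algebra $A=k\oplus A_1\oplus A_2\oplus\cdots$, with $da=na$ for $a\in A_n$. Condition 4 holds, and we may take $H_1=k(1\otimes1)$ and $H_m=0$ for $m\ge2$. Thus $\mathrm{ID}(A)\cong\bigoplus_mM_m\otimes J^{\otimes m}$ with $J=\bigoplus_{n\ge1}P^n(A)$.

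## 5. Proof of Theorem C

Let $k=\mathbb R$ and $\lambda\in\{0,1\}$. Let $Z(X)$ be the free integro-differential algebra on $X$ subject to the identity (2). The algebras $\mathrm{Mat}_n(\mathcal F_\lambda)$ satisfy (1) by Lemma 1. They satisfy (2) because $P(1)$ is the scalar function $s\mapsto s$.

We find a spanning set of $Z(X)$ and then show that matrix functions separate its elements.

### 5.1. Normal words

Put $t=P(1)$. For $g\in\mathbb R[t]$, the element $dg$ is $g'(t)$ if $\lambda=0$ and $g(t+1)-g(t)$ if $\lambda=1$. So $d$ maps $t\mathbb R[t]$ onto $\mathbb R[t]$. Since $t\mathbb R[t]$ lies in the image of $P$, the operator $P$ preserves $\mathbb R[t]$.

A *constant word* is a possibly empty product of elements $E(x^{(b)})$. A *syllable* of order $b$ is a product $x^{(b)}c$, where $c$ is a constant word. Note that $d(x^{(b)}c)=x^{(b+1)}c$.

Define *$t$-words* recursively as the expressions
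$$t^ju_0P(w_1)u_1\cdots P(w_m)u_m\qquad(j,m\ge0)$$
that satisfy the following conditions:

- the $u_i$ are products of syllables, and $u_1,\dots,u_{m-1}$ are nonempty;
- each $w_i$ is a $t$-word whose top-level syllables have a nonempty, non-peaked order sequence.

A *normal word* is a constant word followed by a $t$-word. The *variable sequence* of a term or normal word lists its variables from left to right, including those inside $E$.

For $r\ge1$, let $K_r=\mathbb R[t]\otimes\mathbb R[\xi_1,\dots,\xi_r]$, where $d$ acts as $\ell_r$ on the second factor and by the tensor rule on the product. For $h\in\mathbb R[\xi]$, the element $d(t^jh)$ equals $t^j\ell_rh$ plus terms of lower degree in $t$. Lemma 3 therefore gives
$$K_r=dK_r\oplus\operatorname{span}\{t^j\xi^b:b\text{ not peaked}\}.\tag{11}$$

**Lemma 5.** *In $Z(X)$, every term is a linear combination of normal words with the same variable sequence.*

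*Proof.* By the Leibniz rule and $dP=\mathrm{id}$, it suffices to treat terms built from $t$, $x^{(b)}$ and $E(x^{(b)})$ by products and $P$. We use induction on the number of brackets, not counting those hidden in $t$ and $E$. Every step below preserves the variable sequence. Terms with fewer brackets are handled by induction.

First, use (2) and (3) to move each $E(x^{(b)})$ to the left, until it joins a syllable or the initial constant word. At each level, keep the powers of $t$ at the front.

Second, apply (4) to adjacent brackets. Its last term has fewer brackets. Its other two terms have the same number of brackets and a larger sum of nesting depths. This sum is bounded, so we may assume that no two brackets are adjacent.

Third, a bracket with no top-level syllable now has the form $P(t^j)$ or $P(t^jP(w))$. The first is a polynomial $g\in\mathbb R[t]$. By (1), the second equals $gP(w)-P((g+\lambda\,dg)w)$. Both have fewer brackets. So we may assume that every bracket has a top-level syllable.

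Finally, consider a bracket with $r$ top-level syllables. Encode its top-level power of $t$ and its order sequence by a monomial of $K_r$. For $h\in K_r$, let $\langle h\rangle$ be the content obtained by using $h$ in place of that monomial, with all other data unchanged.

The Leibniz rule gives $d\langle h\rangle=\langle dh\rangle$ modulo terms with fewer brackets. So, modulo such terms,
$$P\langle dh\rangle\equiv\langle h\rangle-E\langle h\rangle.$$
The right side also has fewer brackets, because $E$ is multiplicative and kills $t$ and all brackets. By (11), we may therefore make the order sequence of this bracket non-peaked. This leaves the top-level data of the other brackets unchanged, so we can treat the brackets one at a time. ∎

### 5.2. Independence on scalar functions

Write $\int$ for the integral over $[0,\infty)$ if $\lambda=0$, and for the sum over $\mathbb N$ if $\lambda=1$. For an integer $N\ge1$ and $i\geq0$, define the windows
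$$I_i=[4Ni,\,4Ni+2N],\qquad \tilde I_i=[4Ni-N,\,4Ni+2N],$$
intersected with the domain. The $\tilde I_i$ are pairwise disjoint. If $f$ is supported in $I_i$ and $b\le N$, then $d^bf$ is supported in $\tilde I_i$.

For $h\in K_r$ and $f=(f_1,\dots,f_r)\in\mathcal F_\lambda^r$, define the function $h[f]$, linearly in $h$, by
$$(t^j\xi^b)[f](s)=s^j\prod_pd^{b_p}f_p(s).$$
Then $(dh)[f]=d(h[f])$.

**Lemma 6.** *Let $i\ge1$, and let $h\in K_r$ have degree at most $N$ in each variable. If $\int h[f]=0$ for all $f_1,\dots,f_r$ supported in $I_i$, then $h\in dK_r$.*

*Proof.* Let $\lambda=0$. Integration by parts changes $h$ by an element of $dK_r$ and preserves the integral. So we may assume that $h$ does not involve $\xi_r$. Since $f_r$ is arbitrary, $h[f_1,\dots,f_{r-1},1]$ vanishes in the interior of $I_i$. Finite jets of the other functions can be prescribed at any interior point. Hence $h=0$.

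Let $\lambda=1$, and put $\sigma_p=1+\xi_p$. Write $h=\sum_aq_a(t)\sigma^a$, with $0\le a_p\le N$ and $\deg q_a\le N$. Then
$$h[f](s)=\sum_aq_a(s)\prod_pf_p(s+a_p).$$
If all $a_p$ are positive, we may replace $q_a(t)\sigma^a$ by $q_a(t-1)\sigma^{a-(1,\dots,1)}$. The difference is $d$ of the latter element, and the total sum is unchanged. So we may assume that $\min_pa_p=0$ for every $a$ that occurs.

Fix such an $a$ and an integer $s_0\in[4Ni,4Ni+N]$. Let $f_p$ be the indicator function of $s_0+a_p$. If $s+a'_p=s_0+a_p$ for all $p$, then taking minima gives $s=s_0$ and $a'=a$. Hence $\int h[f]=q_a(s_0)$. So $q_a$ has $N+1$ zeros and vanishes. ∎

Let $w$ be a normal word with variable sequence $(x_1,\dots,x_m)$. Substituting $f_p$ for the variable at position $p$ gives a multilinear map $L_w:\mathcal F_\lambda^m\to\mathcal F_\lambda$.

**Lemma 7.** *For a fixed variable sequence, the maps $L_w$ are linearly independent.*

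*Proof.* Suppose that $\sum_v\alpha_vL_v=0$, where the sum is finite and nonempty and all $\alpha_v\ne0$. Let $N\geq1$ bound all orders and all exponents of $t$ in these words.

The positions of a normal word are of three kinds. A position is *evaluated* if it lies inside $E$. It is *outer* if it is not evaluated and lies in no bracket. The remaining positions form one nonempty *block* for each bracket, namely the non-evaluated positions at the top level of that bracket.

Choose a word $w$ in the sum with the largest number $r$ of brackets. Number its blocks $B_1,\dots,B_r$ so that each bracket precedes those enclosing it. Let $B_0$ be its set of evaluated positions and $B_{r+1}$ its set of outer positions. For $p\in B_i$, restrict $f_p$ to be supported in $I_i$. We evaluate at points $s\in I_{r+1}$.

*Step 1: only words with the same blocks contribute.* Suppose $L_v(f)(s)\ne0$ for some such $f$ and $s$. Since the windows are disjoint, the evaluated positions of $v$ lie in $B_0$, its outer positions lie in $B_{r+1}$, and each of its blocks lies in a single $B_i$.

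Each of $B_1,\dots,B_r$ is therefore a union of blocks of $v$. But $v$ has at most $r$ blocks. So its blocks are exactly $B_1,\dots,B_r$, its evaluated set is $B_0$, and its outer set is $B_{r+1}$.

*Step 2: only words with the same bracketing contribute.* The content of the bracket with block $B_i$ is supported in $\tilde I_i$. So the bracket vanishes to the left of $\tilde I_i$, and to the right of $\tilde I_i$ it equals the total integral of its content. Consequently, if $B_i$ is nested inside $B_j$ in a contributing word $v$, then $i<j$.

These data determine the bracketing. Delete the evaluated positions. The outer positions cut the remaining positions into maximal runs. No two brackets are adjacent, so each run is the content of exactly one bracket. The block of that bracket is the block of largest index in the run. This block cuts the run into smaller runs, and we repeat the argument. Thus $v$ has the same bracketing as $w$.

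*Step 3: separation of variables.* The words that remain differ only in the orders $b_p$ and in the exponents $j_1,\dots,j_{r+1}$ of $t$ at the various levels. For each of them,
$$
L_v(f)(s)=\Big(\prod_{p\in B_0}d^{b_p}f_p(0)\Big)\cdot\prod_{i=1}^r\Big(\int t^{j_i}\prod_{p\in B_i}d^{b_p}f_p\Big)\cdot\Big(s^{j_{r+1}}\prod_{p\in B_{r+1}}d^{b_p}f_p(s)\Big).
$$
These $r+2$ factors depend on disjoint sets of arguments. So it suffices to show that, for each factor, the possible choices of exponents give linearly independent functions.

For the first factor, the values $d^bf_p(0)$ with $b\le N$ can be prescribed freely. For the last factor, the values $d^bf_p(s)$ with $b\le N$ can be prescribed freely at any chosen one of at least $N+1$ points $s\in I_{r+1}$, and $j_{r+1}\le N$. For the integrals, independence follows from Lemma 6 and (11), because the order sequences are not peaked.

Hence $\alpha_w=0$, a contradiction. ∎

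### 5.3. Passage to matrices

Let an expression of degree less than $2n$ be nonzero in $Z(X)$. By Lemma 5 it equals a nontrivial combination $\sum\alpha_ww$ of normal words of degree less than $2n$. Choose a variable sequence $(x_1,\dots,x_m)$ that occurs with a nonzero coefficient, so that $m\le2n-1$.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the first $m$ of the matrix units
$$e_{11},\ e_{12},\ e_{22},\ e_{23},\ \dots,\ e_{nn}.$$
Their product in this order is nonzero, and their product in any other order is zero. For $z_p\in\mathbb R$ and $f_p\in\mathcal F_\lambda$, substitute
$$x\longmapsto\sum_{p:\,x_p=x}z_pf_p\,\varepsilon_p\qquad(x\in X).$$
The value of the expression is a polynomial in $z_1,\dots,z_m$. The coefficient of $z_1\cdots z_m$ is
$$\Big(\sum_w\alpha_wL_w(f_1,\dots,f_m)\Big)\varepsilon_1\cdots\varepsilon_m,$$
where $w$ runs over the normal words with the chosen variable sequence. By Lemma 7, this is nonzero for suitable $f_p$. So the expression does not vanish identically on $\mathrm{Mat}_n(\mathcal F_\lambda)$.

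This proves the equivalence in Theorem C. The argument applies to every nontrivial combination of normal words once $n$ is large enough. Hence **the normal words form a basis of $Z(X)$**.

For sharpness, consider the standard polynomial
$$\sum_{\pi\in \mathfrak S_{2n}}\operatorname{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(2n)}$$
in $2n$ distinct variables. By the Amitsur–Levitzki theorem [AL], it vanishes on $n\times n$ matrices over any commutative ring. It is a nontrivial combination of normal words, so it is nonzero in $Z(X)$.

Finally, $P(1)x$ and $xP(1)$ are distinct elements of the basis in Theorem A. So (2) does not follow from the integro-differential axioms. ∎
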